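\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\capa}{cap}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title[Percolation on interlacements of low intensity]{Bernoulli percolation on random interlacements of low intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

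\begin{document}

\begin{abstract}
Let $p_c(u)$ be the critical probability of bond percolation on the random interlacement graph of intensity $u$ in $\Z^d$. We show that $p_c(u)\to1$ as $u\to0$ in every dimension $d\ge3$. The gap $1-p_c(u)$ has order $u$ for $d\ge5$ and order $u/\sqrt{\log(1/u)}$ for $d=4$. For $d=3$ it lies between constant multiples of $u^{2-\xi}$ and $u^{1/2}$, where $\xi$ is the Brownian intersection exponent. The last bound comes from a comparison between deleting edges and raising the level of the metric graph Gaussian free field. The same comparison shows that any positive density of deletions breaks the trace of a three-dimensional random walk into clusters of at most nearly logarithmic diameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Random interlacements, introduced by Sznitman \cite{Szn10}, form a Poisson cloud of two-sided random walk trajectories in $\Z^d$, $d\ge3$, whose density is set by an intensity $u>0$. They describe what a walk on a large torus leaves near a typical point after a time proportional to the volume. The edges traversed by the trajectories make up the \emph{interlacement graph} $\cI^u$.

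For fixed $u$, this graph resembles $\Z^d$ on large scales. It is connected \cite{Szn10} and transient \cite{RS11}, and its graph distance is comparable to that of the lattice \cite{CP}. R\'ath and Sapozhnikov \cite{RS13} proved that it keeps an infinite component when a small enough density of its edges is deleted at random. We ask how small this density has to be as $u\to0$.

Declare each edge of $\Z^d$ \emph{closed} with probability $\delta$ and \emph{open} otherwise, independently of everything else. Let $\cI^u_\delta$ be the graph of open edges of $\cI^u$. The \textbf{critical probability} is
\[
 p_c(u):=\inf\big\{1-\delta:\ \PP(\cI^u_\delta\text{ has an infinite cluster})>0\big\}.
\]
By ergodicity, this is the percolation threshold of almost every realization of $\cI^u$, and the result of \cite{RS13} says that $p_c(u)<1$. Let $\xi\in(1/2,1)$ be the intersection exponent of two Brownian motions in $\mathbb R^3$, and set
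\[
 \psi_d(u):=\begin{cases}
 u^{2-\xi}, & d=3,\\
 u/\sqrt{\log(1/u)}, & d=4,\\
 u, & d\ge5.
 \end{cases}
\]
We prove one upper bound and two lower bounds on $p_c(u)$. In each of them, the positive constants $c$, $C$ and $u_0$ depend only on $d$.

\begin{theorem}\label{thm:upper}
Let $d\ge3$. For every $u\in(0,u_0)$,
\[
 p_c(u)\le 1-c\,\psi_d(u).
\]
\end{theorem}

\begin{theorem}\label{thm:lower4}
Let $d\ge4$. For every $u\in(0,u_0)$,
\[
 p_c(u)\ge 1-C\,\psi_d(u).
\]
\end{theorem}

\begin{theorem}\label{thm:lower3}
Let $d\ge3$. For every $u\in(0,u_0)$,
\[
 p_c(u)\ge 1-C\sqrt u .
\]
\end{theorem}

So $p_c(u)\to1$ at a polynomial rate in every dimension, and for $d\ge4$ the rate is determined up to constants. In dimension three even the convergence is delicate. There a trajectory meets itself on every scale, and it is not clear beforehand that a small density of closed edges breaks up a single trajectory. The proof of Theorem~\ref{thm:lower3} shows that it does.

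\begin{corollary}\label{cor:trace}
Let $d\ge3$ and $\delta>0$. There is $C=C(d,\delta)$ such that, with probability tending to one as $n\to\infty$, all clusters of open edges in the trace of an $n$-step simple random walk have Euclidean diameter at most $C\log n\log\log n$.
\end{corollary}

\begin{remark}
The function $\psi_d$ has a heuristic explanation. A piece of trajectory starts to meet other trajectories when its capacity reaches order $1/u$. This takes about $u^{-2}$, $u^{-1}\log(1/u)$ and $u^{-1}$ steps for $d=3$, $d=4$ and $d\ge5$, respectively. A walk of that length has about $1/\psi_d(u)$ cut edges, and percolation should stop when one of them is likely to be closed.
\end{remark}

\begin{remark}
Our bounds do not match for $d=3$. We conjecture that Theorem~\ref{thm:upper} gives the correct order there as well, but we do not prove this. Also, one may add to $\cI^u$ all lattice edges between visited vertices. Theorem~\ref{thm:upper} passes to this larger graph by monotonicity. We make no such claim for the other results.
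\end{remark}

We know of no earlier estimate on the rate of $1-p_c(u)$, nor of a proof that it tends to zero for $d=3$. The closest result is that of \cite{RS13}, whose proof uses boxes in which every edge is open and does not track the dependence on $u$. Zhuang \cite{Zhu} studied the phase diagram of a related site model, in which the deleted set is the vacant set of a second interlacement.

Other features of the low-intensity regime are better understood. Hern\'andez-Torres, Procaccia and Rosenthal \cite{HPR} estimated the time constant for $d\ge5$, its rotational invariance in the limit is the subject of \cite{HLPS}, and Pr\'evost \cite{Pre} studied the scale of local uniqueness. The order of the critical parameter is known for Wiener sausages \cite{EP} and for finitary interlacements \cite{CZ}. In those two models the finite paths are placed independently. Here the pieces left by the closed edges stay next to each other, and they can reconnect.

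\subsection{Proof strategy}

\subsubsection{Theorem~\ref{thm:upper} (upper bound)}
We first show that closed edges separate the two ends of a walk with probability at most a constant times $\delta$ times the mean number of cut edges. The point is that deletions change the non-intersection probability of two walks by at most a constant factor. This resembles Kesten's near-critical stability of arm events \cite{Kes}, and it uses $\xi<1$. We then split the interlacement in two. The first half provides, in most boxes, a controlled number of clusters whose union has capacity comparable to that of the box. The second half merges them, as in the sprinkling argument of \cite{AKS}.

\subsubsection{Theorem~\ref{thm:lower4} (lower bound for $d\ge4$)}
We divide the trajectories into blocks which are likely to contain a closed cut edge and unlikely to meet another trajectory. Cut points and a subcritical comparison through capacities are combined in \cite[Section 5]{HPR} for $d\ge5$. We also need to handle open paths that return to a trajectory they have already used, and we do so by a first moment count.

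\subsubsection{Theorem~\ref{thm:lower3} (lower bound in all dimensions)}
Lupu \cite{Lup} showed that $\cI^u$ lies in an excursion set of the metric graph free field, at a level within $C\sqrt u$ of the critical one. We prove a differential inequality of Aizenman--Grimmett type \cite{AG}, which says that deleting edges with probability $\delta$ does at least as much damage as raising the level by $c\delta$. Noise and level are compared for finite-range approximations of the discrete field in \cite[Section 5.3]{DGRS}, and a strict inequality of related type for loop soups in $d\ge5$ appears in \cite{BDKM}. The usual obstacle is that the field is unbounded. We get around it by conditioning on explored clusters, so that very negative values are never revealed.

\subsection{Organization of the paper}
Section~\ref{sec:background} fixes notation and states the known results that we use. Section~\ref{sec:walk} concerns a single random walk. Theorems~\ref{thm:upper} and~\ref{thm:lower4} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower4}. Section~\ref{sec:lower3}, which relies only on Section~\ref{sec:background}, contains the proofs of Theorem~\ref{thm:lower3} and Corollary~\ref{cor:trace}.

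\section{Background and notation}\label{sec:background}

\subsection{Sets and paths}
We write $|\cdot|$ for the $\ell^\infty$ norm and for cardinality, and $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$. For a nearest-neighbour path $w$, \emph{step $k$} is the move from $w_k$ to $w_{k+1}$. The symbol $w[s,t]$ denotes a sub-path or its set of vertices. A finite path is \emph{intact} if its endpoints are joined by open edges that it traverses, and \emph{broken} otherwise.

\subsection{Random walk, capacity and potentials}
Let $S$ be simple random walk, with law $P_x$, transition kernel $p_t$ and Green function $g$. We write $P_\mu=\sum_x\mu(x)P_x$ and $Gf(x)=\sum_yg(x,y)f(y)$. The facts in this subsection are standard, see \cite{LL}. We have
\begin{equation}\label{eq:heat}
 p_t(x,y)\le C(1+t)^{-d/2},\qquad g(x,y)\asymp(1+|x-y|)^{2-d}.
\end{equation}
For a finite set $K$, let $e_K(x)=P_x(S[1,\infty)\cap K=\emptyset)\one_{x\in K}$ and $\capa(K)=\sum_xe_K(x)$. Capacity is subadditive, and $\capa(B(0,r))\asymp r^{d-2}$. Decomposing at the last visit to $K$ gives
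\begin{equation}\label{eq:lastexit}
 P_x\big(S[t,\infty)\cap K\ne\emptyset\big)=\sum_{s\ge t}\sum_yp_s(x,y)e_K(y)\le C(1+t)^{1-d/2}\capa(K).
\end{equation}
In particular $Ge_K=1$ on $K$. If $f\ge0$ has finite support, then $Gf$ attains its maximum on that support (the maximum principle), and the Markov property gives
\begin{equation}\label{eq:kac}
 E_x\Big[\Big(\sum_{t\ge0}f(S_t)\Big)^4\Big]\le24\,Gf(x)\,\|Gf\|_\infty^3 .
\end{equation}

\subsection{Random interlacements}
The trajectories form a Poisson process of intensity $u\nu$ on two-sided paths modulo time shift \cite{Szn10}. The trajectories that hit a finite set $K$, followed from their first entrance, form a Poisson process of intensity $uP_{e_K}$. Their pasts are walks conditioned not to return to $K$. Taking $K=\{x\}$ and summing over the visits to $x$ gives the Palm formula
\begin{equation}\label{eq:palm}
 \int\sum_{t\in\Z}F(w_{t+\cdot})\,\nu(dw)=\sum_{x\in\Z^d}E^\pm_x[F],\qquad F\ge0,
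\end{equation}
where $E_x^\pm$ refers to a two-sided walk that is at $x$ at time $0$.

We use the decoupling inequality of Popov and Teixeira, in the form for edges that is stated in \cite[Section 2.4]{HPR}.

\begin{thm}[{\cite[Theorem 1.1]{PT}}]\label{thm:PT}
Let $A_1,A_2$ be increasing events that depend on the edges of two boxes of radius $r$ at distance $s\ge1$ from each other. For $\varepsilon\in(0,1)$ and $u'=(1+\varepsilon)u$,
\[
 \PP(\cI^u\in A_1\cap A_2)\le\PP(\cI^{u'}\in A_1)\,\PP(\cI^{u'}\in A_2)+C(r+s)^de^{-c\varepsilon^2us^{d-2}}.
\]
\end{thm}

The inequality also holds for $\cI^u_\delta$. To see this, condition on the closed edges and use that their states in the two boxes are independent.

\subsection{The free field on the metric graph}\label{sec:gff}
Let $\varphi$ be the Gaussian free field on the metric graph of $\Z^d$ with unit conductances. Given its values at the vertices, it is extended to the edges by independent Brownian bridges. Let $\cE_h$ be the set of edges on the whole of which $\varphi>-h$. Given the values at the vertices, the edges $e=\{x,y\}$ belong to $\cE_h$ independently, with probabilities
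\begin{equation}\label{eq:gamma}
 \gamma_e=1-\exp\big(-2(\varphi_x+h)_+(\varphi_y+h)_+\big).
\end{equation}
We write $\cE_{h,\delta}$ for the set of open edges of $\cE_h$, and use three known facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} There is a coupling in which $\cI^u\subset\cE_{\sqrt{2u}}$. This is the metric graph statement in the proof of \cite[Theorem 3]{Lup}. (With our normalization of $u$, a smaller multiple of $\sqrt u$ would do.)
\item\label{G2} For $h<0$, the probability that $\cE_h$ joins $0$ to a vertex at distance $R\ge2$ is at most $C_h\exp(-c_hR/\log R)$ \cite{DW}.
\item\label{G3} Let $\cK$ be a random compact subset of the metric graph with finitely many components. Suppose that $\{\cK\subset U\}$ is determined by $\varphi|_U$ for every open set $U$. Then, given $\cK$ and $\varphi|_\cK$, the field is the sum of a free field with zero values on $\cK$ and the harmonic extension of $\varphi|_\cK$ that vanishes at infinity \cite{Lup,Szn16}.
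\end{enumerate}

\subsection{Asymptotic notation and constants}
Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may vary from line to line. Numbered constants keep their values. The notation $f\asymp f'$ means $cf'\le f\le Cf'$. The letters $\PP$ and $\EE$ refer to all the randomness, while $P_x$ and $E_x$ refer to the walk alone.

\section{Estimates on percolation and cut edges for a random walk}\label{sec:walk}

\subsection{Intersections and capacity}
Let $S$ and $S'$ be independent walks started at neighbouring vertices, and put
\[
 q(n)=\PP(S[0,n]\cap S'[0,n]=\emptyset),\qquad N(n)=\sum_{k=0}^nq(k).
\]

\begin{thm}[Lawler]\label{thm:lawler}
For $d=3$ we have $q(n)\asymp(1+n)^{-\xi/2}$ \cite[Theorem 1.3]{Law96}, where $1/2<\xi<1$ \cite{Law98}. For $d=4$ we have $q(n)\asymp(\log(2+n))^{-1/2}$ \cite{Law92}. For $d\ge5$ we have $q(n)\asymp1$ \cite{Law91}.
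\end{thm}

It follows that, for $d\ge3$ and $n\ge1$,
\begin{equation}\label{eq:q}
 q(\lfloor n/2\rfloor)\le Cq(n),\qquad N(n)\asymp nq(n),\qquad\sum_{k=0}^nq(k)^2\le Cnq(n)^2 .
\end{equation}
The last bound uses $\xi<1$. Let $\beta(n)=\sum_{k=0}^n(1+k)^{1-d/2}$, which has order $\sqrt n$, $\log n$ and $1$ for $d=3$, $d=4$ and $d\ge5$. For $a>0$, let $T_a(u)$ be the largest integer $T$ with $uT\le a\beta(T)$. As $u\to0$,
\begin{equation}\label{eq:scale}
 \frac{uT_a(u)}{\beta(T_a(u))}\to a,\qquad \frac1{N(T_a(u))}\asymp\psi_d(u),
\end{equation}
with constants that also depend on $a$.

\begin{lemma}\label{lem:moments}
For independent walks $S,S''$ with the same starting point and integers $m,n\ge1$, we have $\EE|S[0,n]\cap S''[0,n]|^m\le(m!)^2(C\sqrt n)^m$.
\end{lemma}

\begin{proof}
Let $g_n=\sum_{t\le n}p_t$. The probability that $S[0,n]$ contains $x_1,\dots,x_m$ is at most the sum, over the $m!$ orders of visit, of the corresponding products of $g_n$. By Cauchy--Schwarz the moment is at most $(m!)^2(\sum_xg_n(0,x)^2)^m$. Finally, $\sum_xg_n(0,x)^2=\sum_{s,t\le n}p_{s+t}(0,0)\le C\sqrt n$.
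\end{proof}

\begin{lemma}\label{lem:cap}
Let $d\ge4$. There is $C_1$ such that
\[
 \PP\big(\capa(S[0,T])>C_1T/\beta(T)\big)\le Ce^{-T^{1/3}},\qquad T\ge1.
\]
\end{lemma}

\begin{proof}
For $d\ge5$ use $\capa(S[0,T])\le T+1$. For $d=4$ we have $\EE\capa(S[0,n])\le Cn/\log n$ \cite{ASS}. Cover the walk by $\lceil\sqrt T\rceil$ consecutive pieces of $\lceil\sqrt T\rceil$ steps. Subadditivity and Hoeffding's inequality bound the probability by $C\exp(-c\sqrt T/\beta(T)^2)$.
\end{proof}

\subsection{The probability that a walk is broken}

\begin{prop}\label{prop:broken}
For $d\ge3$, $\delta\in[0,1]$ and $n\ge1$,
\[
 \PP(S[0,n]\text{ is broken})\le C\delta N(n).
\]
\end{prop}

Two distinct edges $e,e'$ are \emph{interleaved from step $k$} in a path if there are steps $k<k_2<k_3<k_4$ that traverse $e,e',e,e'$ in this order.

\begin{lemma}\label{lem:comb}
Let $w$ be a finite path in which no two closed edges are interleaved. Let $H$ be a graph that contains all open edges traversed by $w$ and does not join the endpoints of $w$. Then $w$ traverses a closed edge whose endpoints are not joined in $H$, and whose first and last traversals have the same direction.
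\end{lemma}

\begin{proof}
List the steps at which $w$ leaves or enters the component of its starting point in $H$. They traverse closed edges, exits and entrances alternate, and their number is odd. Let $e$ be the first edge in the list, and let $j$ be the position of its last appearance. If $j$ is odd, then $e$ is as required. Otherwise delete the first $j$ entries. No deleted edge appears again, since it would be interleaved with $e$. The remaining list has odd length, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:broken}]
Let $H_n$ be the graph of open edges traversed by $S[0,n]$ or $S'[0,n]$. Let $r(n)$ be the probability that $H_n$ does not join $S_0$ to $S'_0$.

\emph{Step 1: two families of events.} Let $I_k$ be the event that two closed edges are interleaved from step $k$ in $S[0,n]$. Summing over $k_2,k_3,k_4$ and $x=S_{k_2}-S_k$,
\begin{equation}\label{eq:I}
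 \PP(I_k)\le C\delta^2\sum_{|x|\le n}g(0,x)^3\le C\delta^2\log(n+1)\le C\delta^2nq(n)^2 .
\end{equation}
For $j\le k\le l$, let $D(k,l,j)$ be the event that
\begin{itemize}
\item steps $k$ and $l$ of $S$ traverse the same closed edge $e$ in the same direction, and
\item the paths $S[k-j,k]$ and $S[l+1,l+1+j]$ do not traverse $e$, and their open edges do not join the endpoints of $e$.
\end{itemize}
Given steps $k$ to $l$, these two paths, the first one reversed, are independent walks from the endpoints of $e$. When they avoid $e$, their open edges are independent of the state of $e$. Hence
\begin{equation}\label{eq:D}
 \PP(D(k,l,j))\le\delta\,p_{l-k}(0,0)\,r(j).
\end{equation}
The law of the closed edges is translation invariant. So $I_k$ is independent of $(S[0,k],S')$, and $D(k,l,j)$ is independent of $(S[0,k-j],S')$.

\emph{Step 2: stability.} We claim that there is $A=A(d)\ge1$ such that
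\begin{equation}\label{eq:stable}
 r(n)\le Aq(n)\qquad\text{whenever }\delta N(n)\le1/A .
\end{equation}
This holds for $n=0$. Let $n\ge1$ satisfy $\delta N(n)\le1/A$, and assume that $r(j)\le Aq(j)$ for $j<n$. Let $\tau$ be the least $t$ for which $S[0,t]$ meets $S'[0,t]$. Then $\PP(\tau>n/2)\le Cq(n)$.

If $\tau\le n/2$, choose $s,s'\le\tau$ with $S_s=S'_{s'}$ by a rule that depends only on the walks. If $H_n$ does not join $S_0$ to $S_0'$, then it fails to join $S_0$ to $S_s$ or fails to join $S'_0$ to $S'_{s'}$. The two cases are alike, so we consider the first. Lemma~\ref{lem:comb}, applied to $S[0,s]$, shows that one of the following occurs:
\begin{enumerate}[label=(\alph*)]
\item a closed edge is traversed by both $S[0,s]$ and $S[s,2\tau]$;
\item $I_k$ occurs for some $k<\tau$;
\item $D(k,l,\lfloor k/2\rfloor)$ occurs for some $k\le l<\tau$.
\end{enumerate}
Indeed, suppose that (a) and (b) fail, and let $k$ and $l$ be the first and last steps of $S[0,s]$ along the edge given by the lemma. That edge is not traversed by $S[l+1,2\tau]$, and $l+1+\lfloor k/2\rfloor\le2\tau\le n$, so (c) holds.

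By independence, \eqref{eq:I} and $\delta N(n)\le1$, case (b) has probability at most
\[
 \sum_{k\le n}q(k)\PP(I_k)\le C\delta nq(n)^2 .
\]
In case (c) we have $\tau>\lceil k/2\rceil$. By independence, \eqref{eq:D} and \eqref{eq:q}, its probability is at most
\[
 \delta\,g(0,0)\sum_{k\le n/2}q(\lceil k/2\rceil)\,r(\lfloor k/2\rfloor)\le CA\delta nq(n)^2 .
\]

For (a), let $M\le n$ be the power of two with $M/2<\tau\le M$, and put
\[
 Y_M=\max_{t\le M}|S[0,t]\cap S[t,2M]| .
\]
Given the walks, (a) has probability at most $d\delta Y_M$. For fixed $M$, Lemma~\ref{lem:moments} gives $\|Y_M\|_m\le C_mM^{1/2+1/m}$. Since $\xi<1$, we may fix $m$ so large that $M^{-1/2+1/m}\le Cq(M)^{1+1/m}$ for all $M$. Summing over powers of two and using H\"older's inequality, (a) has probability at most
\[
 C\delta\sum_{M\le n}M^{1/2+1/m}q(M)^{1-1/m}\le C\delta\sum_{M\le n}Mq(M)^2\le C\delta nq(n)^2 .
\]
Altogether $r(n)\le C_2q(n)(1+A\delta N(n))$, where $C_2\ge1$ does not depend on $A$. Taking $A=2C_2$ proves \eqref{eq:stable}.

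\emph{Step 3: conclusion.} We may assume $\delta N(n)\le1/A$, since the proposition is trivial otherwise. If $S[0,n]$ is broken, then by Lemma~\ref{lem:comb} either some $I_k$ occurs, or $D(k,l,\min\{k,n-1-l\})$ occurs for some $k\le l<n$. The probability of this is at most
\[
 C\delta^2n^2q(n)^2+2\delta\,g(0,0)\sum_{j<n}r(j)\le C\delta N(n).\qedhere
\]
\end{proof}

\subsection{Marked cut edges}
Mark each step of the walk independently with probability $\delta$. A step $k\in[T,2T)$ is a \emph{barrier} of $S[0,3T]$ if it is marked and $S[0,k]\cap S[k+1,3T]=\emptyset$.

\begin{lemma}\label{lem:barrier}
Let $d\ge4$ and $\eta>0$. There is $A=A(d,\eta)$ such that, if $T\ge A$ and $\delta N(T)\ge A$, then $S[0,3T]$ has a barrier with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
First suppose that $\delta N(n)\ge1$. Let $R$ count the $k\in[n,2n)$ with $S[0,k]\cap S[k+1,3n]=\emptyset$. Then $\EE R\ge nq(2n)\ge cN(n)$. If $k<l$ are both counted, then two independent non-intersection events occur around them, each of probability $q(\lfloor(l-k-1)/2\rfloor)$. So \eqref{eq:q} gives $\EE R^2\le C(\EE R)^2$. By the Paley--Zygmund inequality, $R\ge cN(n)$ with probability at least $c$. Hence $S[0,3n]$ has a barrier with probability at least $c_0=c_0(d)>0$.

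Choose $J$ with $(1-c_0)^J\le\eta/2$, and let $n=\lfloor T/(3J)\rfloor$. If $A$ is large, then $\delta N(n)\ge1$. The interval $[T,2T]$ contains $J$ consecutive stretches of $3n$ steps, and with probability at least $1-\eta/2$ one of them has a barrier. This is also a barrier of $S[0,3T]$, unless $S_s=S_t$ for some $s,t\le3T$ with $t-s>n$. In that case $S[0,b]$ meets $S[b+\lfloor n/2\rfloor,\infty)$ for some multiple $b\le3T$ of $\lfloor n/2\rfloor$. By \eqref{eq:lastexit} and Lemma~\ref{lem:cap}, this has probability at most $C(J)\,T^{2-d/2}/\beta(T)$, which tends to zero.
\end{proof}

\section{Upper bound on the critical probability}\label{sec:upper}

Theorem~\ref{thm:upper} is a consequence of the following criterion.

\begin{prop}\label{prop:super}
Let $d\ge3$. There is $K=K(d)$ with the following property. If some integer $L\ge K$ satisfies
\begin{equation}\label{eq:hyp}
 uL^2\ge K\beta(L^2)\qquad\text{and}\qquad\delta N(L^2)\le1/K,
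\end{equation}
then $\cI^u_\delta$ has an infinite cluster almost surely.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper} given Proposition~\ref{prop:super}]
Take $L=\lceil\sqrt{T_K(u)+1}\,\rceil$. Then the first condition in \eqref{eq:hyp} holds, and $L\ge K$ for small $u$. By \eqref{eq:q} and \eqref{eq:scale}, the second condition holds for $\delta=c\psi_d(u)$.
\end{proof}

\subsection{Renormalization}
Let $\F=\Z^2\times\{0\}^{d-2}$, whose elements we call \emph{sites}. For $x\in\F$, put $B_x=B(Lx,2L)$ and $\hat B_x=B(Lx,10L)$. Let $n_0=\lceil L^{d-4}\beta(L^2)\rceil$. Since $L^{d-4}\beta(L^2)\ge c$, condition \eqref{eq:hyp} gives
\begin{equation}\label{eq:n0}
 uL^{d-2}\ge cKn_0 .
\end{equation}

For large $L$ and $y,z\in B(Lx,3L)$, the standard lower bound for the killed walk gives
\[
 \sum_{m=2L^2}^{4L^2}P_y\big(S_m=z,\ S[0,m]\subset B(Lx,4L)\big)\ge2c_1L^{2-d}.
\]
Given the closed edges, call a vertex $y$ \emph{safe} if
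\[
 \sum_{t=L^2}^{2L^2}P_y\big(S[0,t]\text{ stays in }B(y,7L)\text{ and is broken}\big)\le c_2L^2 .
\]
If a path of $m$ steps is broken, then so is the path of its first $\lfloor m/2\rfloor$ steps or that of its last $\lceil m/2\rceil$ steps. We reverse the path in the second case, and apply \eqref{eq:heat} to the other half. For safe $y$ and $z$, this shows that broken paths contribute at most $Cc_2L^{2-d}$ to the first sum. We fix $c_2$ so small that, for all safe $y,z\in B(Lx,3L)$,
\begin{equation}\label{eq:safe}
 \sum_{m=2L^2}^{4L^2}P_y\big(S_m=z,\ S[0,m]\text{ is intact}\big)\ge c_1L^{2-d}.
\end{equation}
By Proposition~\ref{prop:broken} and Markov's inequality, a given vertex is unsafe with probability at most $C/K$.

Write $\cI^u$ as the union of two independent interlacements $\cI'$ and $\cI''$ of intensity $u/2$. Let $\Lambda\ge1$ be a parameter.

\begin{definition}
A \emph{seed} at $x\in\F$ is a probability measure $\mu$ on the safe vertices of $B_x$, together with a partition of its support into at most $n_0$ parts, such that
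\begin{enumerate}[label=(\roman*)]
\item $G\mu\le\Lambda L^{2-d}$ everywhere, and
\item the vertices of each part are joined by open edges of $\cI'$ in $B_x$.
\end{enumerate}
If $x$ has a seed, we choose one, denoted $\mu_x$, as a function of $\cI'$ and the closed edges in $\hat B_x$. A set is \emph{heavy at $x$} if it is a union of parts of this seed and has $\mu_x$-mass at least $1/4$.

The site $x$ is \emph{good} if it has a seed and the following holds. Whenever $x'$ is equal or adjacent to $x$ and has a seed, $A$ is heavy at $x$, and $A'$ is heavy at $x'$, some trajectory of $\cI''$ contains an intact path from $A$ to $A'$. Otherwise $x$ is \emph{bad}.
\end{definition}

\begin{lemma}\label{lem:glue}
If there is an infinite nearest-neighbour path of distinct good sites, then $\cI^u_\delta$ has an infinite cluster.
\end{lemma}

\begin{proof}
Let $x$ be good. Each part of its seed lies in one cluster of $\cI^u_\delta$. If all clusters had $\mu_x$-mass at most $3/4$, then some union of clusters would have mass in $[1/4,3/4]$. This would give two heavy sets that are not joined. So a unique cluster has mass greater than $3/4$. For adjacent good sites, these clusters contain heavy sets, and therefore they coincide.
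\end{proof}

Call a finite set $X\subset\F$ \emph{sparse} if $\sum_{x'\in X\setminus\{x\}}|x-x'|^{-1}\le c_3$ for all $x\in X$. The constant $c_3\le1/100$ is fixed in the next proof and depends only on $d$.

\begin{lemma}\label{lem:bad}
For every $\varepsilon>0$ there are $\Lambda$ and $K$ such that, if $L\ge K$ satisfies \eqref{eq:hyp}, then for every sparse set $X$,
\[
 \PP(\text{all sites of $X$ are bad})\le(2\varepsilon)^{|X|}.
\]
\end{lemma}

\begin{proof}
\emph{Independence.} The boxes $\hat B_x$, $x\in X$, are disjoint. Let $\cK$ be their union. A walk started on the boundary of $B(Lx,20L)$ avoids $\hat B_x$ with probability at least $c$, and it hits $\cK\setminus\hat B_x$ with probability at most $Cc_3$. The strong Markov property at this boundary gives $e_{\hat B_x}-e_\cK\le Cc_3e_{\hat B_x}$. We fix $c_3$ so that $e_\cK\ge\frac12e_{\hat B_x}$.

Now sort the trajectories by the box at which they first enter $\cK$. After thinning, the forward paths of $\cI'$ and $\cI''$ contain independent Poisson processes $\Pi'_x$ and $\Pi''_x$, $x\in X$, of intensity $\frac u4Q_x$, where $Q_x=P_{e_{\hat B_x}}$.

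\emph{Seeds.} We show that $\Pi'_x$ and the edges of $\hat B_x$ produce a seed with probability at least $1-\varepsilon$. Restart the paths of $\Pi_x'$ at their first entrance to $B(Lx,L)$, and keep those that then stay in $B_x$ for $L^2$ steps. By \eqref{eq:n0}, their number is Poisson with mean at least $cKn_0$. For large $K$, it is at least $n_0$ with probability at least $1-\varepsilon/2$. In that case take $n_0$ of them, $w^1,\dots,w^{n_0}$. They are independent, and the law of each is at most $C$ times that of a simple random walk with some initial distribution.

Give equal weight, with total weight one, to the pairs $(i,t)$ with $i\le n_0$ and $L^2/2\le t\le L^2$. Let $\bar\mu$ be the image of this weight under $(i,t)\mapsto w^i_t$. By \eqref{eq:heat}, $E_y[g(S_t,z)]\le C(1+t)^{1-d/2}$. Treating pairs of distinct walks and of equal walks separately,
\[
 \EE\sum_y\bar\mu(y)G\bar\mu(y)\le CL^{2-d}+\frac{C\beta(L^2)}{n_0L^2}\le CL^{2-d}.
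\]
Discard $(i,t)$ if $w^i[0,t]$ is broken, or $w^i_t$ is unsafe, or $G\bar\mu(w^i_t)>\frac\Lambda2L^{2-d}$. By Proposition~\ref{prop:broken}, the expected discarded weight is at most $C/K+C/\Lambda$. We fix $\Lambda$ so that, for large $K$, at most half the weight is discarded with probability at least $1-\varepsilon/2$. The remaining weight, normalized, defines a measure $\mu\le2\bar\mu$. It satisfies (i) by the maximum principle. It satisfies (ii) because every remaining point of $w^i$ is joined to $w^i_0$. By independence,
\begin{equation}\label{eq:noseed}
 \PP(\text{no site of $Y$ has a seed})\le\varepsilon^{|Y|},\qquad Y\subset X.
\end{equation}

\emph{Connections.} Condition on $\cI'$ and on the closed edges. Let $x\in X$, and let $x',A,A'$ be as in the definition of a good site. Put $f=\mu_x\one_A$, $f'=\mu_{x'}\one_{A'}$ and
\[
 Z=\sum_{s\ge0}\sum_{m=2L^2}^{4L^2}f(S_s)f'(S_{s+m})\,\one\{S[s,s+m]\text{ is intact}\}.
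\]
Since $Ge_{\hat B_x}=1$ on $\hat B_x$, \eqref{eq:safe} gives $\int Z\,dQ_x\ge c_1L^{2-d}/16$. Moreover $Z\le(\sum_s(f+f')(S_s))^2$, so \eqref{eq:kac} gives $\int Z^2\,dQ_x\le48(2\Lambda L^{2-d})^3$. By Cauchy--Schwarz,
\[
 Q_x(Z>0)\ge c\Lambda^{-3}L^{d-2}.
\]
There are at most $5\cdot4^{n_0}$ choices of $(x',A,A')$. By \eqref{eq:n0}, the probability that $\Pi''_x$ has no path with $Z>0$ for one of these choices is at most
\[
 5\cdot4^{n_0}\exp(-c\Lambda^{-3}Kn_0),
\]
which is at most $\varepsilon$ for large $K$. These events are conditionally independent over $x\in X$. Summing over the set $Y$ of sites of $X$ that have no seed and using \eqref{eq:noseed} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:super}}
We use the tree embeddings of Sznitman \cite{Szn12}, in the form given by R\'ath \cite{Rat}. Fix an integer $\ell\ge4/c_3$. For $z\in\ell^n\F$ we define a family $\mathcal X_n(z)$ of sets of sites. The only member of $\mathcal X_0(z)$ is $\{z\}$. The members of $\mathcal X_n(z)$ are the sets $X_1\cup X_2$ with
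\[
 X_i\in\mathcal X_{n-1}(z_i),\qquad z_i\in\ell^{n-1}\F,\qquad|z_i-z|=i\ell^n\qquad(i=1,2).
\]
By induction, $|\mathcal X_n(z)|\le(128\ell^2)^{2^n-1}$ and each member lies in $B(z,3\ell^n)$. So $X_1$ and $X_2$ are at distance at least $\ell^n/2$. Each member therefore has $2^n$ sites, and it is sparse because $\sum_{k\ge1}2^k\ell^{-k}\le4/\ell$.

Call two sites $*$-adjacent if their $\ell^\infty$ distance is one. Suppose that a $*$-connected set meets $B(z,\ell^n-1)$ and reaches distance $2\ell^n$ from $z$. For $n\ge1$ it crosses the spheres of radii $\ell^n$ and $2\ell^n$ around $z$, so it has the same property at level $n-1$ for some admissible $z_1$ and $z_2$. By induction, it contains a member of $\mathcal X_n(z)$.

Apply Lemma~\ref{lem:bad} with $\varepsilon=(512\ell^2)^{-1}$. A set of bad sites as above then exists with probability at most $2^{-2^n}$. A $*$-circuit around the origin with diameter in $[6\ell^n,6\ell^{n+1})$ is such a set for one of at most $C\ell^2$ centres $z$. By the Borel--Cantelli lemma, almost surely only finitely many $*$-circuits of bad sites surround the origin. Planar duality gives an infinite path of good sites, and Lemma~\ref{lem:glue} finishes the proof.\qed

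\section{Lower bound on the critical probability for $d\ge4$}\label{sec:lower4}

Throughout this section $d\ge4$. Let $a>0$ be a constant to be chosen, and set
\[
 T=T_a(u),\quad\kappa=\frac{C_1T}{\beta(T)},\quad\rho=T^{1-d/2}\kappa,\quad n=\lceil\rho^{-1/2}\rceil,\quad L=n^2\lceil\sqrt T\rceil .
\]
As $u\to0$, we have $\rho\to0$, $n\rho\to0$ and
\begin{equation}\label{eq:params}
 u\kappa\le C_1a,\qquad uT^{d/2-1}=\frac{u\kappa}\rho\asymp an^2,\qquad\log L\le Cn^2 .
\end{equation}
Let $\pi(u,\delta,R)$ be the probability that $\cI^u_\delta$ joins $B(0,R)$ to the complement of $B(0,2R)$. The main step is a local bound.

\begin{prop}\label{prop:local}
There are $a$ and $A$, depending only on $d$, such that $\pi(u,\delta,L)\to0$ as $u\to0$ with $\delta=A/N(T)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower4} given Proposition~\ref{prop:local}]
Let $L_k=10^kL$, $u_k=\frac u2(1+\frac1{k+1})$ and $\pi_k=\pi(u_k,\delta,L_k)$. A crossing at scale $L_{k+1}$ contains two crossings at scale $L_k$, centred at points of $L_k\Z^d$ with norms $10L_k$ and $20L_k$. We have $u_k/u_{k+1}=1+\frac1{(k+1)(k+3)}$, so Theorem~\ref{thm:PT} gives
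\[
 \pi_{k+1}\le C_3\pi_k^2+CL_k^d\exp\big(-cuL_k^{d-2}/(k+3)^4\big).
\]
By \eqref{eq:params}, $uL^{d-2}/\log L\to\infty$. So for small $u$, the last term is at most $2^{-k-4}/C_3$ for every $k$, and $\pi_0\le1/(4C_3)$. By induction, $\pi_k\le2^{-k-2}/C_3$. Hence $\cI^{u/2}_\delta$ has no infinite cluster. By \eqref{eq:scale}, $\delta\le C\psi_d(u/2)$.
\end{proof}

\subsection{Blocks and runs}
Mark each step of each trajectory independently with probability $\delta$, and retain an edge if some unmarked step traverses it. Given the trajectories, the edges of $\cI^u$ are retained independently, each with probability at least $1-\delta$. So it suffices to bound the probability of a crossing by retained edges.

Divide each trajectory into \emph{blocks} of $T$ steps, choosing one of the $T$ possible divisions uniformly and independently. By \eqref{eq:palm}, blocks start at each vertex with intensity $u/T$, and the trajectory seen from there is a two-sided walk. Consecutive blocks of a trajectory are \emph{neighbours}. A \emph{run} is a finite sequence of consecutive blocks. Two runs are \emph{separated} if they lie on different trajectories or there is at least one block between them.

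A block is \emph{tame} if its diameter is at most $n\sqrt T$ and its capacity is at most $\kappa$.

\begin{lemma}\label{lem:tame}
With probability tending to one as $u\to0$, all blocks that meet $B(0,3L)$ are tame. For small $u$, the vertex set $V$ of any tame block satisfies
\begin{equation}\label{eq:hit}
 \sup_yP_y\big(S[T,\infty)\cap V\ne\emptyset\big)\le C\rho,\qquad\sum_yP_y\big(S[0,T]\cap V\ne\emptyset\big)\le6T\kappa .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}, a walk of $T$ steps fails to be tame with probability at most $Ce^{-cn^2}+Ce^{-T^{1/3}}$. By Cauchy--Schwarz, the expected number of such blocks that meet $B(0,3L)$ is at most $C(u/T)L^d$ times the square root of this probability. It tends to zero, because $(u/T)L^d\le Can^{2d+2}$ and $n\le CT^d$.

The first bound in \eqref{eq:hit} is \eqref{eq:lastexit}. Let $v<\infty$ be the sum in the second. For each $t$, summing over $y$ the probability that the last visit to $V$ is at time $t$ gives $\capa(V)$. Distinguishing whether the last visit occurs by time $2T$, we get $v\le(2T+1)\kappa+C\rho v$.
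\end{proof}

\begin{lemma}\label{lem:product}
Let $u$ be small and $m\le n$. Let $\Phi\ge0$ be a function of $m$ marked paths, each with a prescribed number of blocks. Then
\[
 \EE\sum\Phi(R_1,\dots,R_m)\le\Big(\frac{2u}T\Big)^m\sum_{y_1,\dots,y_m}\EE\,\Phi(S^{y_1},\dots,S^{y_m}).
\]
The sum on the left is over pairwise separated runs of the prescribed lengths. The $S^{y_i}$ are independent marked walks of these lengths, started at $y_i$.
\end{lemma}

\begin{proof}
For each run, specify either that it is the earliest of the $m$ runs on its trajectory, or which of them comes just before it there. Apply the multivariate Mecke formula and \eqref{eq:palm}. An earliest run starts at a given vertex with intensity $u/T$. Any other run starts $jT$ steps after the end of the preceding one, for some $j\ge1$. So it starts at a given vertex with intensity at most $\sum_{j\ge1}C(jT)^{-d/2}\le CT^{-d/2}$. In both cases its steps and marks are independent of what came before. Summing over the specifications gives the factor $(u/T+CnT^{-d/2})^m$. By \eqref{eq:params}, $CnT^{-d/2}\le u/T$ for small $u$.
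\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Fix $\eta>0$ with $19(2\eta)^{1/30}\le1/2$. Let $A$ be given by Lemma~\ref{lem:barrier}, and choose $a$ so that $12C_1a=(2\eta)^2$.

\emph{Step 1: a chain.} A block \emph{has a barrier} if the path formed by it and its two neighbours has one. In that case we remove the first barrier step, which splits the block into two disjoint \emph{halves}. A \emph{unit} is either a half or a block without a barrier. Every unmarked step belongs to a unit.

Suppose that retained edges join $B(0,L)$ to the complement of $B(0,2L)$, and that all blocks meeting $B(0,3L)$ are tame. Follow the crossing until it leaves $B(0,2L)$, record a unit for each edge, and erase loops from the sequence of units. We obtain distinct units $U_1,U_2,\dots$ such that consecutive ones share a vertex. There are at least $L/(n\sqrt T)\ge n$ of them, and we keep the first $n$.

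The blocks of these units split into maximal runs, say $m$ of them, and these are pairwise separated. The \emph{anchor} of a run is its first block to be visited by the chain. The anchor that contains $U_1$ starts in $B(0,2L)$. Every other anchor meets the block visited just before it, which we call its \emph{parent}. A block is the parent of at most two anchors.

We list the blocks run by run. We begin with the run of $U_1$, and take the other runs in the order in which their parents were listed, breaking ties arbitrarily. Within a run we list the anchor, then the later blocks in increasing time, and then the earlier blocks in decreasing time. A block is \emph{faulty} if it has no barrier, or if it meets a previously listed block that is not its neighbour.

\emph{Step 2: many blocks are faulty.} Let $F$ be the number of faulty blocks. Call a link $(U_i,U_{i+1})$ \emph{near} if the two blocks are neighbours. Any other link joins two distinct blocks that are not neighbours, and the one listed later is faulty. A block takes part in at most four links, so at most $4F$ links are not near.

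By the definition of a barrier, a near link cannot pass from one side of a removed step to the other. So a stretch of the chain with only near links contains at most two halves. Thus the chain has at most $2(4F+1)$ halves and at most $F$ other units. This gives $n\le9F+2$, and so $F\ge n/10$ for small $u$.

Set aside the anchors, their neighbours and the end blocks of the runs. These are at most $5m$ blocks. Among the remaining faulty blocks, \emph{select} every third one in the list, starting with the first. The number $k$ of selected blocks satisfies $k\ge n/30-5m/3$. A selected block and its two neighbours are consecutive in the list and contain no anchor, and these triples are disjoint.

\emph{Step 3: counting.} For each listed block, record whether it is an anchor, later than its anchor or earlier than its anchor. Record also the number of anchors of which it is the parent, and whether it is selected. We call this word the \emph{shape}. It determines the lengths of the runs, the anchors, the parents and the selected blocks. There are at most $19^n$ shapes.

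Fix a shape. We bound the expected number of families of separated runs with this shape such that all blocks are tame, the first anchor starts in $B(0,2L)$, the other anchors meet their parents, and the selected blocks are faulty. These conditions depend only on the marked runs, so Lemma~\ref{lem:product} applies. By translation, we may sum over the starting points of the anchors instead of those of the runs. We then generate the blocks in the order of the list, running the walk backwards for blocks earlier than their anchor.

The first anchor contributes a factor $(2u/T)|B(0,2L)|\le Cn^{2d+2}$. By \eqref{eq:hit}, each other anchor contributes at most $(2u/T)\cdot6T\kappa\le(2\eta)^2$. Now consider a selected triple, and condition on the tame blocks listed before it. Its middle block lies $T$ steps away from the point where the triple is attached. By Lemma~\ref{lem:barrier} and \eqref{eq:hit}, this block is faulty with conditional probability at most $\eta+Cn\rho\le2\eta$. So the expected number is at most
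\[
 Cn^{2d+2}(2\eta)^{2(m-1)+k}\le Cn^{2d+2}(2\eta)^{n/30-2}.
\]
The sum over shapes is at most $Cn^{2d+2}2^{-n}$, which tends to zero. Together with Lemma~\ref{lem:tame}, this proves the proposition.\qed

\section{Lower bound on the critical probability in all dimensions}\label{sec:lower3}

In this section $d\ge3$. Both remaining results follow from a comparison for the free field.

\begin{prop}\label{prop:compare}
There is $C_0=C_0(d)\ge1$ such that, for all $h\ge0$, $\delta\in[0,1/2]$ and $z\in\Z^d$,
\[
 \PP(0\leftrightarrow z\text{ in }\cE_{h,\delta})\le4d^2\,\PP(0\leftrightarrow z\text{ in }\cE_{h-\delta/C_0}).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower3} given Proposition~\ref{prop:compare}]
Let $\delta=2C_0\sqrt{2u}$, which is at most $1/2$ for small $u$. By \ref{G1}, the proposition and \ref{G2},
\begin{equation}\label{eq:decay}
 \PP(0\leftrightarrow z\text{ in }\cI^u_\delta)\le4d^2\,\PP\big(0\leftrightarrow z\text{ in }\cE_{-\sqrt{2u}}\big)\le C_ue^{-c_u|z|/\log|z|},\qquad|z|\ge2 .
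\end{equation}
This is summable in $z$, so all clusters are finite almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
We may assume $\delta\le1/2$. Choose $u$ with $\delta=2C_0\sqrt{2u}$, and let constants depend on $\delta$. For a two-sided path $w$, let $F(w)$ be the probability that its open edges join $0$ to a vertex at distance $R$. With positive probability some trajectory visits $0$, so \eqref{eq:decay} gives $\int F\,d\nu\le Ce^{-cR/\log R}$. Let $V(w)$ be the number of visits of $w$ to $0$, so that $\int V^2d\nu<\infty$. By \eqref{eq:palm} and Cauchy--Schwarz,
\[
 E_0^\pm[F]=\int VF\,d\nu\le Ce^{-cR/\log R}.
\]
For each $t\le n$, this bounds the probability that the cluster of $S_t$ reaches distance $R$ from $S_t$. Take $R=\lceil C\log n\log\log n\rceil$ with $C$ large, and sum over $t$.
\end{proof}

\subsection{A one-dimensional inequality}
The next lemma compares the two derivatives at a single vertex. Let $\delta\le1/2$. Let $J_1,J_2$ be disjoint nonempty sets with at most $2d$ elements in total, and let $b_y>0$ for $y\in J=J_1\cup J_2$. Put $\alpha_i=\sum_{y\in J_i}b_y$. For $t\ge0$ and $y\in J_i$, define
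\begin{gather*}
 \gamma_y(t)=1-e^{-2tb_y},\qquad v_y(t)=\delta+(1-\delta)e^{-2tb_y},\\
 W_i=1-\prod_{z\in J_i}v_z,\qquad\chi_y=W_{3-i}\prod_{z\in J_i\setminus\{y\}}v_z .
\end{gather*}
Finally, let $\omega(t)=\exp(\lambda t-t^2/(2\sigma^2))$, where
\begin{equation}\label{eq:gauss}
 \sigma^{-2}\le2d,\qquad\lambda\ge\sum_{y\in J}b_y-2d .
\end{equation}

\begin{lemma}\label{lem:1d}
We have
\[
 \sum_{y\in J}\int_0^\infty\gamma_y'\,\chi_y\,\omega\,dt\le C\Sigma,\qquad\text{where}\quad\Sigma:=\sum_{y\in J}\int_0^\infty\gamma_y\,\chi_y\,\omega\,dt .
\]
The same holds if instead $J=\{y\}$ and $\chi_y\equiv1$.
\end{lemma}

\begin{proof}
By concavity $t\gamma_y'(t)\le\gamma_y(t)$, which takes care of $t\ge1$. Now let $0\le t\le1\le s\le2$ and $y\in J_i$. The function
\[
 \Psi(t)=\gamma_y'(t)\,e^{\lambda t}\prod_{z\in J_i\setminus\{y\}}v_z(t)
\]
is a nonnegative combination of exponentials, hence convex. So $\Psi(t)\le\Psi(0)+\Psi(s)=2b_y+\Psi(s)$. The function $W_{3-i}$ is increasing, and $W_{3-i}(s)\le4\min\{1,\alpha_{3-i}\}$. Also $e^{\lambda s}\le e^{4d}\omega(s)$. Therefore
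\[
 (\gamma'_y\chi_y\omega)(t)\le8b_y\min\{1,\alpha_{3-i}\}+e^{4d}(\gamma_y\chi_y\omega)(s).
\]
We integrate over $t\in[0,1]$ and $s\in[1,2]$. It remains to show that $b_y\min\{1,\alpha_{3-i}\}\le C\Sigma$.

By symmetry, assume $\alpha_1\le\alpha_2$. For both values of $i$ we then have $b_y\min\{1,\alpha_{3-i}\}\le\alpha_2\min\{1,\alpha_1\}$. Let $y_*$ maximize $b_y$ over $J_1$, so that $b_{y_*}\ge\alpha_1/(2d)$. For $s\in[1,2]$,
\begin{gather*}
 \gamma_{y_*}(s)\ge c\min\{1,\alpha_1\},\qquad W_2(s)\ge c\min\{1,\alpha_2\},\\
 v_z(s)\ge e^{-2sb_z},\qquad\omega(s)\ge ce^{(\alpha_1+\alpha_2)s}.
\end{gather*}
Since $\alpha_1+\alpha_2-2(\alpha_1-b_{y_*})\ge\alpha_2/d$, the term of $y_*$ alone gives
\[
 \Sigma\ge c\min\{1,\alpha_1\}\min\{1,\alpha_2\}\,e^{\alpha_2/d}\ge c\,\alpha_2\min\{1,\alpha_1\}.
\]
If $J=\{y\}$ and $\chi_y\equiv1$, the same convexity argument leaves us to bound $b_y$. In that case $\Sigma\ge c\min\{1,b_y\}e^{b_y}\ge cb_y$.
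\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}
We may assume $z\ne0$. Let $\Gamma$ be a finite subgraph of $\Z^d$ in which the two \emph{terminals} $0$ and $z$ have degree one. Call an edge of $\Gamma$ \emph{present} if it belongs to $\cE_{h,\delta}$. Let $\theta(h,\delta)$ be the probability that present edges join the terminals. This function is smooth in $h$ and polynomial in $\delta$. We show that
\begin{equation}\label{eq:diff}
 \partial_h\theta\le-C_0\,\partial_\delta\theta\qquad\text{for }h\ge-1,\ \delta\in[0,1/2].
\end{equation}

This implies the proposition. Indeed, for $h\ge0$ it shows that $s\mapsto\theta(h-s/C_0,\delta-s)$ is nondecreasing on $[0,\delta]$, so $\theta(h,\delta)\le\theta(h-\delta/C_0,0)$. Take for $\Gamma$ a large box in which we keep just one edge at $0$ and one at $z$. A self-avoiding path from $0$ to $z$ in the box lies in one of at most $4d^2$ such graphs. We sum over them and let the box grow.

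\emph{Step 1: reduction to one vertex.} Given the field at the vertices, the edges are present independently, with probabilities $(1-\delta)\gamma_e$. By Russo's formula and \eqref{eq:gamma},
\[
 \partial_h\theta=(1-\delta)\sum_x\EE[X_x],\qquad-\partial_\delta\theta=\frac12\sum_x\EE[Y_x],
\]
where
\[
 X_x=\sum_{e\ni x}\frac{\partial\gamma_e}{\partial\varphi_x}\one\{e\text{ is pivotal}\},\qquad Y_x=\sum_{e\ni x}\gamma_e\one\{e\text{ is pivotal}\}.
\]
Differentiation under the expectation is allowed because $\gamma_e$ is locally Lipschitz, with derivatives of linear growth. It suffices to prove that $\EE[X_x]\le C\,\EE[Y_x]$ for each vertex $x$ of $\Gamma$.

\emph{Step 2: exploration.} Fix $x$, and condition on which edges not containing $x$ are closed. Let $\Gamma'$ be the metric graph formed by the vertices of $\Gamma$ other than $x$ and the open edges of $\Gamma$ not containing $x$. Let $\cK$ consist of the terminals other than $x$, together with the closures of their components in $\{\varphi>-h\}\cap\Gamma'$. This set satisfies the assumption of \ref{G3}. Let $\mathcal F$ be generated by the states of the edges not containing $x$, by $\cK$ and by $\varphi|_\cK$.

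If $\varphi\le-h$ at a terminal other than $x$, then $X_x=Y_x=0$. We may therefore assume that this does not happen, so that
\begin{equation}\label{eq:positive}
 \varphi+h\ge0\quad\text{on }\cK .
\end{equation}

Let $M$ and $U$ be harmonic off $\cK\cup\{x\}$, with the following boundary values. The function $M$ equals $\varphi+h$ on $\cK$, vanishes at $x$ and tends to $h$ at infinity. The function $U$ equals $1$ at $x$ and vanishes on $\cK$ and at infinity. By \ref{G3}, given $\mathcal F$ the variable $t=\varphi_x+h$ is Gaussian. Denote its mean by $\bar t$ and its variance by $\sigma^2$. The interiors of the edges at $x$ do not meet $\cK$, and the conditional mean $M+\bar tU$ of $\varphi+h$ is harmonic at $x$. Hence
\[
 \sigma^{-2}=\sum_{y\sim x}(1-U(y)),\qquad\lambda:=\frac{\bar t}{\sigma^2}=\sum_{y\sim x}M(y),
\]
where the sums run over all $2d$ lattice neighbours of $x$. The conditional density of $t$ is proportional to $\omega(t)=\exp(\lambda t-t^2/(2\sigma^2))$. Clearly $\sigma^{-2}\le2d$. By \eqref{eq:positive} and $h\ge-1$, we have $M\ge-1$ everywhere.

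\emph{Step 3: the edges at $x$.} Suppose first that $x$ is not a terminal. Let $J_1$ and $J_2$ be the sets of neighbours of $x$ in $\Gamma$ that are joined to $0$ and to $z$, respectively, by present edges not containing $x$. These sets are $\mathcal F$-measurable. If one of them is empty, or if the terminals are joined without using $x$, then no edge at $x$ is pivotal.

Otherwise $J_1$ and $J_2$ are disjoint. For $y\in J=J_1\cup J_2$, put $b_y=\varphi_y+h=M(y)>0$. By Step 2, \eqref{eq:gauss} holds. Among the edges at $x$, only those leading to $J$ can be pivotal. If $t<0$, then $X_x=Y_x=0$. Given $\mathcal F$ and $t>0$, the edges $\{x,y\}$, $y\in J$, are absent independently, with probabilities $v_y(t)$. For $y\in J_i$, the edge $\{x,y\}$ is pivotal exactly when some edge to $J_{3-i}$ is present and no other edge to $J_i$ is. This has probability $\chi_y(t)$. So Lemma~\ref{lem:1d} says that
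\[
 \EE[X_x\mid\mathcal F]\le C\,\EE[Y_x\mid\mathcal F].
\]

If $x$ is a terminal, it has a single neighbour $y$ in $\Gamma$. The edge $\{x,y\}$ is pivotal exactly when $y$ is joined to the other terminal without using $x$, which is an $\mathcal F$-measurable event. On this event, the last assertion of Lemma~\ref{lem:1d} gives the same bound. Taking expectations proves \eqref{eq:diff}.\qed

\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991).

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2 (1982).

\bibitem{ASS} A.~Asselah, B.~Schapira and P.~Sousi. Capacity of the range of random walk on $\Z^d$. \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{BDKM} V.~Betz, A.~Drewitz, A.~Klippel and C.~M\"onch. (Non-)coincidence of critical parameters for Poisson zoos and loop soup percolation on $\Z^d$, $d>4$, and $\mathbb T_d$, $d\ge3$. arXiv:2608.11198.

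\bibitem{CZ} Z.~Cai and Y.~Zhang. On the exact orders of critical value in finitary random interlacements. \emph{Stochastic Process. Appl.} 159 (2023).

\bibitem{CP} J.~\v{C}ern\'y and S.~Popov. On the internal distance in the interlacement set. \emph{Electron. J. Probab.} 17 (2012).

\bibitem{DW} J.~Ding and M.~Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.} 48 (2020).

\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172 (2023).

\bibitem{EP} D.~Erhard and J.~Poisat. Asymptotics of the critical time in Wiener sausage percolation with a small radius. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016).

\bibitem{HLPS} S.~Hern\'andez-Torres, X.~Li, E.~B.~Procaccia and D.~Shiraishi. Rotational invariance of chemical distance in low-intensity random interlacements. arXiv:2612.01051.

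\bibitem{HPR} S.~Hern\'andez-Torres, E.~B.~Procaccia and R.~Rosenthal. The chemical distance in random interlacements in the low-intensity regime. \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{Kes} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109 (1987).

\bibitem{Law91} G.~F.~Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{Law92} G.~F.~Lawler. Escape probabilities for slowly recurrent sets. \emph{Probab. Theory Related Fields} 94 (1992).

\bibitem{Law96} G.~F.~Lawler. Cut times for simple random walk. \emph{Electron. J. Probab.} 1 (1996).

\bibitem{Law98} G.~F.~Lawler. Strict concavity of the intersection exponent for Brownian motion in two and three dimensions. \emph{Math. Phys. Electron. J.} 4 (1998).

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Lup} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016).

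\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{Pre} A.~Pr\'evost. First passage percolation, local uniqueness for interlacements and capacity of random walk. \emph{Comm. Math. Phys.} (2025).

\bibitem{Rat} B.~R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem{RS11} B.~R\'ath and A.~Sapozhnikov. On the transience of random interlacements. \emph{Electron. Commun. Probab.} 16 (2011).

\bibitem{RS13} B.~R\'ath and A.~Sapozhnikov. The effect of small quenched noise on connectivity properties of random interlacements. \emph{Electron. J. Probab.} 18 (2013).

\bibitem{Szn10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010).

\bibitem{Szn12} A.-S.~Sznitman. Decoupling inequalities and interlacement percolation on $G\times\Z$. \emph{Invent. Math.} 187 (2012).

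\bibitem{Szn16} A.-S.~Sznitman. Coupling and an application to level-set percolation of the Gaussian free field. \emph{Electron. J. Probab.} 21 (2016).

\bibitem{Zhu} Z.~Zhuang. On the percolative properties of the intersection of two independent interlacements. 2021.

\end{thebibliography}

\end{document}
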